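\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\dep}{\mathcal{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Perturbed Toeplitz matrices and the departure from normality]
{Gaussian perturbations of Toeplitz matrices and the departure from normality}
\author{Claude}
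\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weyl law of Sj\"ostrand and Vogel for general
$N\times N$ Toeplitz matrices with a small complex Gaussian perturbation. Using
that the sum of the squared moduli of the eigenvalues is subharmonic along complex
lines, we show that the Schur form of the perturbed matrix is almost diagonal. The
Hoffman--Wielandt inequality then pairs its eigenvalues with those of a circulant
matrix. The argument also yields a power saving in the remainder and allows for
larger perturbations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}\label{int}

Let $(a_\nu)_{\nu\in\Z}$ be a complex sequence with
\begin{equation}\label{int.1}
  K\defeq\sum_{\nu\in\Z}(1+|\nu|)\,|a_\nu|<\infty ,
\end{equation}
and put
\begin{equation}\label{int.2}
  p(\zeta)=\sum_{\nu\in\Z}a_\nu\zeta^\nu,\quad \zeta\in S^1,
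  \qquad\qquad
  \gamma(x)=p(\e^{2\pi i x}),\quad x\in\R/\Z .
\end{equation}
Thus $\gamma$ is a $C^1$ parametrization of the curve $p(S^1)$. With $\tau$ the
shift on $\ell^2(\Z)$, $(\tau u)(j)=u(j-1)$, the \emph{Toeplitz matrix} of size
$N\ge2$ and symbol $p$ is
\begin{equation}\label{int.3}
  P_N=1_{[0,N[}\,p(\tau)\,1_{[0,N[}=(a_{j-k})_{0\le j,k<N}.
\end{equation}
Its eigenvalues may stay far from $p(S^1)$, see \cite{BoSi99}. For instance,
$p(\zeta)=\zeta^{-1}$ gives a nilpotent Jordan block, although $p(S^1)$ is the unit
circle. Sj\"ostrand and Vogel \cite{SjVo19b} proved that a very small random
perturbation spreads the eigenvalues along $p(S^1)$ according to a Weyl law. The
purpose of this paper is to give a simple proof of their theorem.

\subsection{The Gaussian perturbation}
We write $L$ for the Lebesgue measure on $\C^n$, and we identify $\C^{N\times N}$,
equipped with the Hilbert--Schmidt norm, with $\C^{N^2}$. A \emph{standard Gaussian
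vector} in $\C^n$ is a random vector with law $\pi^{-n}\e^{-|x|^2}L(dx)$. Let $Q$ be
a standard Gaussian vector in $\C^{N\times N}$, so that its entries are independent
with law $\mathcal{N}_\C(0,1)$, and set
\begin{equation}\label{int.4}
  P_N^\delta=P_N+\delta Q,\qquad \delta>0 .
\end{equation}
Since $\E[\exp(\|Q\|_\HS^2/2)]=2^{N^2}$, Markov's inequality gives
\begin{equation}\label{int.5}
  \Prob\big[\|Q\|_\HS>2N\big]\le 2^{N^2}\e^{-2N^2}\le \e^{-N^2}.
\end{equation}
Eigenvalues are always counted with their algebraic multiplicity.

\subsection{The Weyl law in smooth domains}
Let $\Omega\Subset\C$ be a fixed open set with smooth boundary such that
\begin{equation}\label{int.6}
  \gamma(x)\in\partial\Omega
  \quad\Longrightarrow\quad
  \gamma'(x)\hbox{ is non-zero and not tangent to }\partial\Omega
  \hbox{ at }\gamma(x).
\end{equation}

\begin{theo}\label{main}
Assume \eqref{int.1} and \eqref{int.6}, and let $\delta_0\in\,]0,1[$. There is a
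constant $C>0$, depending only on $p$ and $\Omega$, such that for $N\ge2$ and
\begin{equation}\label{m0}
  \e^{-N^{\delta_0}}\le\delta\le N^{-1},
\end{equation}
we have
\begin{equation}\label{m1}
  \left|\#(\sigma(P_N^\delta)\cap\Omega)
  -\frac{N}{2\pi}\int_{S^1\cap\,p^{-1}(\Omega)}L_{S^1}(d\theta)\right|
  \le C N^{(2+\delta_0)/3}
\end{equation}
with probability
\begin{equation}\label{m2}
  \ge 1-\e^{-N^{\delta_0}} .
\end{equation}
\end{theo}

Here $L_{S^1}$ is the arc length measure. Theorem \ref{main} contains
\cite[Theorem 1.1]{SjVo19b}. Indeed, the hypothesis made there on the coefficients
is equivalent to \eqref{int.1}, conditions (3) and (4) on the domain amount to
\eqref{int.6}, and the probability and the lower bound on $\delta$ are the same. The
upper bound there is $\delta\ll N^{-\delta_1}$ with $\delta_1>3/2$, and the remainder
is $o(N)$. For band matrices a sharper remainder than \eqref{m1} is known, see
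\cite{SjVo19a}.

\subsection{The empirical measure and related results}
Let
\begin{equation}\label{int.7}
  \xi_N=\frac1N\sum_{\lambda\in\sigma(P_N^\delta)}\delta_\lambda
\end{equation}
be the empirical measure of the eigenvalues, $\delta_\lambda$ being the unit mass at
$\lambda$. The same proof gives the next result, which contains
\cite[Theorem 1.2]{SjVo19b}.

\begin{theo}\label{main2}
Assume \eqref{int.1}, and let $\delta=\delta(N)\in\,]0,1]$ satisfy
\begin{equation}\label{int.8}
  N^{-1}\ln(1/\delta)\to0,\qquad \delta^2N\ln N\to0,\qquad N\to\infty .
\end{equation}
Then $\xi_N$ converges weakly to $p_*\big(\frac1{2\pi}L_{S^1}\big)$, almost surely.
\end{theo}

Random perturbations of the Jordan block were studied in \cite{DaHa09,GuWoZe14}, and
those of band matrices in \cite{BaPaZe19,BaPaZe20,SjVo19a}. Among the later works,
Vogel and Zeitouni \cite{VoZe20} use a Grushin problem to give a short derivation of
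a deterministic equivalent for the logarithm of a perturbed determinant. O'Rourke and
Wood \cite{ORWo21} compare band matrices with circulant ones through a quantitative
replacement principle, and show that the eigenvalues can be paired with the points
$\gamma(j/N)$. Basak \cite[Theorem 2.10]{Ba25} finds the limit of $\xi_N$ under
sub-exponentially small perturbations for continuous symbols whose range has zero
area, and No\"el \cite{No26} treats twisted Toeplitz matrices with rough symbols.
Several of these papers allow for non-Gaussian perturbations, which we do not
consider.

As far as we know, the existing proofs all rest on upper and lower bounds for
$\ln|\det(P_N^\delta-z)|$. The lower bound requires some control of the small
singular values of $P_N^\delta-z$, or of the effective determinant in a Grushin
problem, and a further argument leads back from determinants to eigenvalues. In
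\cite{SjVo19b} this takes two Grushin problems, a probabilistic lower bound adapted
from \cite{SjVo19a}, a theorem on counting zeros of holomorphic functions, and
estimates for Green kernels in thin domains.

Our proof has no spectral parameter $z$ and needs none of these steps. We estimate a
single random number, Henrici's \cite{He62} (squared) \emph{departure from normality}
\begin{equation}\label{int.9}
  \dep(M)\defeq\|M\|_\HS^2-\sum_{\lambda\in\sigma(M)}|\lambda|^2 ,
\end{equation}
at $M=P_N^\delta$. The function $\dep$ is non-negative, it vanishes at a circulant
matrix at distance $\mO(1)$ from $P_N$, and on every complex line it is superharmonic
up to a quadratic term. These three properties force $\dep(P_N^\delta)$ to be of order
at most $\ln(1/\delta)$, with an exponential tail. Hence $P_N^\delta$ is close to a
normal matrix with the same eigenvalues, and the perturbation theory of normal
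matrices applies.

The ingredients are classical. Controlling eigenvalues by means of the Schur form
goes back to \cite{He62,Ka75}; see \cite{Su96,XuZh16} for its use together with the
Hoffman--Wielandt inequality. Lemma \ref{sub} is an elementary instance of the
subharmonicity of spectral quantities \cite{Ve68,Au91}. Lemma \ref{exp} and its proof
are, up to the constants, those of H\"ormander \cite[Section 4.4]{Ho90}. The idea
that one good deterministic perturbation can govern the Gaussian ones appears, for
polynomially small perturbations, in \cite{GuWoZe14}. The sum in \eqref{int.9} is also
used, as the second moment of the Brown measure, in the recent work \cite{CKMYZ26} on
polynomials in GUE matrices. What we believe to be new is Proposition \ref{key} and
the resulting proof of the Weyl law. No result from random matrix theory is used
below.

\section{The unperturbed operator}\label{unp}

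Let $\tau_N$ be the cyclic shift on $\ell^2(\Z/N\Z)\simeq\C^N$. It is unitary and its
eigenvalues are the $N$-th roots of unity. The circulant matrix $A_N=p(\tau_N)$ is
therefore normal, with eigenvalues
\begin{equation}\label{unp.1}
  \gamma(j/N),\qquad 0\le j<N .
\end{equation}
The matrix of $\tau_N^\nu$ has a $1$ at the $N$ positions $(j,k)$ with
$j-k\equiv\nu \bmod N$, and zeros elsewhere. The matrix of
$1_{[0,N[}\tau^\nu1_{[0,N[}$ retains those with $j-k=\nu$, so the two differ in
$\min(|\nu|,N)$ entries. Summing over $\nu$, we get
\begin{equation}\label{unp.2}
  \|P_N-A_N\|_\HS\le\sum_{\nu\in\Z}|\nu|^{1/2}|a_\nu|\le K .
\end{equation}

\section{The departure from normality}\label{dn}

By Schur's theorem, any $M\in\C^{N\times N}$ can be written as
\begin{equation}\label{dn.1}
  M=M_0+T,
\end{equation}
where, in a suitable orthonormal basis, $M_0$ is diagonal and $T$ is strictly upper
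triangular. The matrix $M_0$ is normal and has the same eigenvalues as $M$, and
\begin{equation}\label{dn.2}
  \dep(M)=\|T\|_\HS^2\ge0 .
\end{equation}
The function $\dep$ is continuous, and it vanishes on normal matrices by the spectral
theorem.

\begin{lemma}\label{hw}
Let $A,M\in\C^{N\times N}$, where $A$ is normal with eigenvalues $\mu_j$, $0\le j<N$.
The eigenvalues $\lambda_j$ of $M$ can be labelled so that
\begin{equation}\label{dn.3}
  \sum_j|\lambda_j-\mu_j|^2\le 2\|M-A\|_\HS^2+2\dep(M).
\end{equation}
\end{lemma}

\begin{proof}
The Hoffman--Wielandt inequality \cite{HoWi53} states that the eigenvalues of two
normal matrices $M_0$, $A$ can be paired so that
$\sum_j|\lambda_j-\mu_j|^2\le\|M_0-A\|_\HS^2$. We apply it with $M_0$ from
\eqref{dn.1} and write $M_0-A=(M-A)-T$.
\end{proof}

\begin{lemma}\label{sub}
Let $A,Y\in\C^{N\times N}$ with $\|Y\|_\HS=1$. Then $w\mapsto\dep(A+wY)-|w|^2$ is
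superharmonic on $\C$.
\end{lemma}

\begin{proof}
Let $\lambda_j(w)$ be the eigenvalues of $A+wY$. Expanding the norm, we find
\[
  \dep(A+wY)-|w|^2=\|A\|_\HS^2+2\,\mathrm{Re}\big(w\tr(A^*Y)\big)
  -\sum_j|\lambda_j(w)|^2 ,
\]
so we must show that the last sum is subharmonic. The $\lambda_j(w)$ are the roots of
a monic polynomial with coefficients in $\C[w]$. Away from finitely many $w$ (the
zeros of the discriminants of its irreducible factors), they can be labelled locally
as holomorphic functions, and there the sum is subharmonic. It is continuous on $\C$,
so the exceptional points are removable \cite[Theorem 3.6.1]{Ra95}.
\end{proof}

\section{Upper bounds with probability close to 1}\label{ub}

We first integrate $\e^{\dep}$ along complex lines through a normal matrix, and then
pass from lines to the Gaussian measure. We write $D(0,r)=\{w\in\C;\,|w|<r\}$.

\begin{lemma}\label{exp}
If $A$ is normal and $\|Y\|_\HS=1$, then
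\begin{equation}\label{ub.1}
  \int_{|w|\le1/4}\e^{\dep(A+wY)}L(dw)\le C_0\defeq4\pi\e^7 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{sub}, the continuous function $h(w)=1-|w|^2+\dep(A+wY)$ is
superharmonic. We have $h(0)=1$, and $h(w)\ge\dep(A+wY)\ge0$ for $|w|\le1$. The Riesz
representation in the unit disc \cite[Theorem 4.5.1]{Ra95} reads
\[
  h(w)=H(w)+\int_{D(0,1)}G(w,\zeta)\,m(d\zeta),\qquad
  G(w,\zeta)=\ln\left|\frac{1-\overline{\zeta}w}{w-\zeta}\right|\ge0,
\]
where $m$ is a positive measure and $H\ge0$ is the Poisson integral of $h|_{S^1}$.
Put
\[
  h_1(w)=\int_{D(0,1/3)}G(w,\zeta)\,m(d\zeta),\qquad h_2=h-h_1 .
\]
Both functions are non-negative, so both are at most $1$ at the origin.

Since $h_2$ is harmonic in $D(0,1/3)$, Harnack's inequality gives
\[
  h_2(w)\le\frac{1/3+1/4}{1/3-1/4}\,h_2(0)\le7,\qquad |w|\le1/4 .
\]
Since $G(0,\zeta)\ge\ln3>1$ on $D(0,1/3)$, the restriction of $m$ to this disc has
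mass at most $h_1(0)\le1$. It is thus dominated by a probability measure
$\widetilde m$ on the same disc, and by Jensen's inequality
\[
  \e^{h_1(w)}\le\int\e^{G(w,\zeta)}\,\widetilde m(d\zeta)
  \le\int\frac{2}{|w-\zeta|}\,\widetilde m(d\zeta).
\]
The integral of the right hand side over $|w|\le1/4$ is at most
$\int_{D(0,1)}2|w|^{-1}L(dw)=4\pi$, and \eqref{ub.1} follows.
\end{proof}

The point of the next lemma is that the power of $\delta$ does not depend on the
dimension.

\begin{lemma}\label{gauss}
Let $q$ be a standard Gaussian vector in $\C^n$, $n\ge2$, let $b\in\C^n$ and let
$\delta>0$. For every Borel function $f\ge0$ on $\C^n$,
\begin{equation}\label{ub.2}
  \E[f(b+\delta q)]\le\frac1{\pi\delta^4}\,
  \sup_{|y|=1}\int_\C f(wy)\,|w|^2L(dw).
\end{equation}
\end{lemma}

\begin{proof}
Let $d\theta$ be the uniform probability measure on the unit sphere
$S^{2k-1}\subset\C^k$. It is invariant under multiplication by complex numbers of
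modulus one, so polar coordinates give, for $g\ge0$,
\begin{equation}\label{ub.3}
  \int_{\C^k}g(x)L(dx)=\frac{\pi^{k-1}}{(k-1)!}
  \int_{S^{2k-1}}\int_\C g(w\theta)\,|w|^{2k-2}L(dw)\,d\theta .
\end{equation}
Write $x=(x_1,x')\in\C\times\C^{n-1}$. After a unitary change of variables,
$b=(b_1,0)$, and the density of $b+\delta q$ is then at most
$(\pi\delta^2)^{-n}\e^{-|x'|^2/\delta^2}$. We apply \eqref{ub.3} in the variable
$x'$, with $k=n-1$. With $s=|w|^2/\delta^2$, this gives
\[
  \E[f(b+\delta q)]\le\frac1{\pi^2\delta^4}\int_{S^{2n-3}}
  \int_{\C^2}f(x_1,w\theta)\,\frac{s^{n-2}\e^{-s}}{(n-2)!}\,L(dx_1)L(dw)\,d\theta .
\]
We drop the factor $s^{n-2}\e^{-s}/(n-2)!$, which is at most $1$. For each $\theta$,
the map $(x_1,w)\mapsto(x_1,w\theta)$ is a complex linear isometry from $\C^2$ into
$\C^n$. By \eqref{ub.3} with $k=2$, the integral over $\C^2$ is therefore at most
$\pi$ times the supremum in \eqref{ub.2}.
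\end{proof}

We can now prove the main estimate.

\begin{prop}\label{key}
There is a universal constant $C_1$ with the following property. Let
$A,P\in\C^{N\times N}$, $N\ge2$, where $A$ is normal with eigenvalues $\mu_j$,
$0\le j<N$. Let
\[
  \delta>0,\qquad t\ge1,\qquad R\ge\|P-A\|_\HS+2\delta N .
\]
Then, with probability $\ge1-\e^{-t}-\e^{-N^2}$, the eigenvalues $\lambda_j$ of
$P+\delta Q$ can be labelled so that
\begin{equation}\label{ub.4}
  \sum_j|\lambda_j-\mu_j|^2\le C_1R^2\Big(t+\ln\frac R\delta\Big).
\end{equation}
\end{prop}

\begin{proof}
The statement is unchanged when $A$, $P$, $\delta$ and $R$ are multiplied by the same
positive number, so we may assume that $R=1/4$. Put
\[
  f(B)=\e^{\dep(A+B)}\,1_{\{\|B\|_\HS\le1/4\}},\qquad X=P-A+\delta Q .
\]
By Lemma \ref{exp}, $\int_\C f(wY)|w|^2L(dw)\le C_0$ whenever $\|Y\|_\HS=1$. Lemma
\ref{gauss}, with $n=N^2$ and $b=P-A$, then gives $\E[f(X)]\le C_0\delta^{-4}$. By
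Markov's inequality and \eqref{int.5}, we have
\[
  f(X)\le C_0\delta^{-4}\e^t\quad\hbox{and}\quad\|X\|_\HS\le1/4
\]
with probability $\ge1-\e^{-t}-\e^{-N^2}$. On this event
\[
  \dep(P+\delta Q)=\ln f(X)\le t+4\ln(1/\delta)+\ln C_0 .
\]
Since $1/\delta=4R/\delta$, $R/\delta\ge1$ and $t\ge1$, Lemma \ref{hw} gives
\eqref{ub.4}.
\end{proof}

\begin{remark}
For $A$ normal and $M$ arbitrary, the Hoffman--Wielandt inequality holds with the
right hand side $N\|M-A\|_\HS^2$, see \cite{Su96}. The Jordan block and the cyclic
shift show that the factor $N$ is needed. Proposition \ref{key} says that a Gaussian
perturbation replaces this factor by a logarithm.
\end{remark}

\section{Counting eigenvalues in smooth domains}\label{ce}

Let $0<\delta\le1$ and $t\ge1$. In view of \eqref{unp.1} and \eqref{unp.2}, we can
apply Proposition \ref{key} with
\[
  A=A_N,\qquad P=P_N,\qquad \mu_j=\gamma(j/N),\qquad R=K+2\delta N .
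\]
Label the eigenvalues $\lambda_j$ of $P_N^\delta$ so that
$\sum_j|\lambda_j-\mu_j|^2$ is minimal, and define a step function on
$[0,1[\,\simeq\R/\Z$ by
\begin{equation}\label{ce.1}
  \Lambda_N(x)=\lambda_j,\qquad j/N\le x<(j+1)/N .
\end{equation}
On this interval $|\gamma(x)-\mu_j|\le2\pi K/N$, by \eqref{int.1}. Hence, with
probability $\ge1-\e^{-t}-\e^{-N^2}$,
\begin{equation}\label{ce.2}
  \int_0^1|\Lambda_N-\gamma|^2dx
  \le C_2\,\frac{1+\delta^2N^2}{N}\Big(t+\ln\frac N\delta\Big),
\end{equation}
where $C_2$ depends only on $K$. Both theorems follow from this bound.

\begin{proof}[Proof of Theorem \ref{main}]
Take $t=N^{\delta_0}+1$. As $t\le N^2$, the bound \eqref{ce.2} fails with probability
at most $2\e^{-t}\le\e^{-N^{\delta_0}}$. By \eqref{m0}, we have $\delta N\le1$ and
$\ln(N/\delta)\le2\ln(1/\delta)\le2N^{\delta_0}$. So, with probability as in
\eqref{m2},
\begin{equation}\label{ce.3}
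  \int_0^1|\Lambda_N-\gamma|^2dx\le 8C_2N^{\delta_0-1}.
\end{equation}

Let $|E|$ denote the Lebesgue measure of $E\subset[0,1[$. We claim that
\begin{equation}\label{ce.4}
  \big|\{x;\,\dist(\gamma(x),\partial\Omega)\le r\}\big|\le C_3r,\qquad r>0,
\end{equation}
where $C_3$ depends only on $p$ and $\Omega$. Indeed, the signed distance from
$\gamma(x)$ to $\partial\Omega$ is a continuous function on $\R/\Z$. Near each of its
zeros it is $C^1$, with non-vanishing derivative by \eqref{int.6}. It therefore has
finitely many zeros, all simple, and its modulus has a positive lower bound outside
any neighborhood of them. This gives \eqref{ce.4}.

The two terms on the left hand side of \eqref{m1} are $N|\Lambda_N^{-1}(\Omega)|$ and
$N|\gamma^{-1}(\Omega)|$. If exactly one of the points $\Lambda_N(x)$, $\gamma(x)$
belongs to $\Omega$, then the segment joining them meets $\partial\Omega$, so either
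$\dist(\gamma(x),\partial\Omega)\le r$ or $|\Lambda_N(x)-\gamma(x)|>r$. From
\eqref{ce.3}, \eqref{ce.4} and Chebyshev's inequality we get
\begin{equation}\label{ce.5}
  \Big|\,|\Lambda_N^{-1}(\Omega)|-|\gamma^{-1}(\Omega)|\,\Big|
  \le C_3r+8C_2\,r^{-2}N^{\delta_0-1}.
\end{equation}
Choosing $r=N^{(\delta_0-1)/3}$ and multiplying by $N$, we obtain \eqref{m1}.
\end{proof}

\begin{remark}
The event \eqref{ce.3} does not depend on $\Omega$, so \eqref{m1} holds on it for all
admissible domains at once. If $\Omega$ is merely a Borel set with
$|\gamma^{-1}(\partial\Omega)|=0$, then the left hand side of \eqref{ce.4} still
tends to $0$ with $r$, and the same proof gives \eqref{m1} with the remainder $o(N)$.
\end{remark}

\section{Convergence of the empirical measure}\label{em}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $t=2\ln N$ in \eqref{ce.2}. The right hand side is $\mO(N^{-1}\ln(1/\delta))$
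when $\delta\le1/N$, and $\mO(\delta^2N\ln N)$ when $\delta\ge1/N$, so it tends to
$0$ by \eqref{int.8}. The probabilities $N^{-2}+\e^{-N^2}$ of the exceptional events
are summable. By the Borel--Cantelli lemma, almost surely $\Lambda_N\to\gamma$ in
$L^2([0,1[)$, hence also in distribution with respect to $dx$. This is the assertion,
since $(\Lambda_N)_*(dx)=\xi_N$ and $\gamma_*(dx)=p_*\big(\frac1{2\pi}L_{S^1}\big)$.
\end{proof}

\end{document}
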